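# A SHARP CRITERION FOR CONSISTENCY OF NONLINEAR SEQUENTIAL DESIGNS WITH UNBOUNDED ITEM DISCRIMINATION

Claude

*Autonomous unpublished manuscript*

A computerized adaptive test commonly sets the difficulty of each item equal to the current maximum likelihood estimate of ability. For the two-parameter logistic model, Chang and Ying (2009) proved that this recursion is consistent and asymptotically normal when the discrimination parameters $a_k$ stay in a compact subset of $(0,\infty)$. They asked whether $a_k=o(\sqrt k)$ is enough for consistency. We show that, for an arbitrary nonrandom sequence $a_k$, the recursion is consistent if and only if $\sum_k \log(1+a_k^2)/(1+a_k)=\infty$. The condition remains sufficient when the $a_k$ depend on the data. Thus, for discriminations bounded away from zero, growth of order $k(\log k)^2$ is allowed, and the exponent 2 cannot be increased. Asymptotic normality with full efficiency is established up to the same boundary for regular sequences, and for all designs with $\inf_k a_k>0$ and $a_k=o(\sqrt k)$. We also give a data-driven choice of $a_k$ under which the maximum likelihood estimator converges exponentially fast.

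**1. Introduction.** An adaptive test chooses each question after seeing the answers to the earlier ones, so that ability can be measured with fewer questions than a fixed form would need. The approach goes back to Lord (1971), who based it on the stochastic approximation of Robbins and Monro (1951). Its statistical analysis rests on item response theory [Lord (1980)].

Write $G(t)=e^t/(1+e^t)$ and $g=G'=G(1-G)$. In the two-parameter logistic (2-PL) model, the response $Y$ of an examinee with ability $\theta$ to an item with discrimination $a>0$ and difficulty $b$ satisfies

$$P(Y=1)=1-P(Y=0)=G(a(\theta-b)). \tag{1.1}$$

The Rasch model is the case $a=1$. The Fisher information of the item is $a^2g(a(\theta-b))$, which is largest, and equal to $a^2/4$, at $b=\theta$. This suggests the maximum likelihood recursion of Wu (1985), in which the next difficulty is the current maximum likelihood estimate of $\theta$. It also suggests taking $a$ large. However, a highly discriminating item carries almost no information unless its difficulty is very close to $\theta$.

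Ying and Wu (1997) developed an asymptotic theory for the recursion that covers the Rasch model. Chang and Ying (2009), Theorem 2, proved strong consistency and asymptotic normality for the 2-PL model under the restriction $0<m\le a_k\le M<\infty$. They observed that consistency can fail for $a_k=k^3$ and for $a_k=1/k$. In their Section 5 they left open whether $a_k=o(\sqrt k)$ is sufficient.

Later work has broadened the model while keeping the items bounded. Wang, Fellouris and Chang (2015) treated the nominal response model with item parameters in a compact set. Li and Zhao (2024) and Lee and Li (2026) treated multidimensional abilities, with finitely many item types or with uniformly bounded item parameters. Kim, Ahn and Min (2025) studied error exponents and stopping rules for a single fixed response curve. To our knowledge, the question of unbounded discrimination has remained open.

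The present paper determines exactly which sequences of discriminations lead to a consistent estimator. The answer is expressed through the function

$$\phi(a)=\frac{\log(1+a^2)}{1+a}, \tag{1.2}$$

which behaves like $a^2$ near zero and like $2a^{-1}\log a$ near infinity. Section 2 shows that divergence of $\sum\phi(a_k)$ is sufficient for every design and necessary for every nonrandom sequence $a_k$. No monotonicity or other regularity is assumed. Section 3 establishes asymptotic normality and a law of the iterated logarithm. Section 4 shows that feedback in the choice of $a_k$ can produce an exponential rate. Section 5 contains concluding remarks, and the proof of inconsistency is given in the Appendix.

**2. Consistency for the two-parameter logistic model.** Let $\{\mathcal F_k\}$ be a filtration to which the responses $Y_k$ are adapted. The parameters $a_k>0$ and $b_k$ of the $k$th item are $\mathcal F_{k-1}$-measurable, and $P(Y_k=1\mid\mathcal F_{k-1})=G(a_k(\theta-b_k))$. Let $\ell_n(t)$ be the log-likelihood of the first $n$ responses. The score and the observed information are

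$$S_n(t)=\ell_n'(t)=\sum_{k=1}^n a_k[Y_k-G(a_k(t-b_k))],\qquad I_n(t)=-S_n'(t)=\sum_{k=1}^n a_k^2g(a_k(t-b_k)).$$

The design is that of Chang and Ying (2009), with the bounds on $a_k$ removed.

1. *Initialization.* Use any rule for which $k_0=\inf\{k:Y_k\ne Y_1\}$ is finite a.s. For example, raise the difficulty by a fixed amount after a correct answer, and lower it by that amount after an incorrect one.

2. *Estimation.* For $n\ge k_0$, let $\hat\theta_n$ be the unique root of $S_n$.

3. *Design.* For $n\ge k_0$, set $b_{n+1}=\hat\theta_n$. The discrimination $a_{n+1}$ is any positive $\mathcal F_n$-measurable random variable.

THEOREM 1. *For the design specified by steps 1–3, the following hold for every $\theta$.*

(i) *$\hat\theta_n\to\theta$ a.s. on the event*

$$\sum_{k=1}^\infty\phi(a_k)=\infty. \tag{2.1}$$

(ii) *If $\phi(a_k)\le\varepsilon_k$ for a nonrandom summable sequence $\varepsilon_k$, then there is a $\delta>0$ such that*

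$$P(|\hat\theta_n-\theta|\ge\delta\text{ for all large }n)>0.$$

*In particular, when the $a_k$ are nonrandom, $\hat\theta_n$ is strongly consistent at every $\theta$ if (2.1) holds, and otherwise fails to be consistent in probability at every $\theta$.*

REMARK 1. If $\inf_k a_k>0$ and $a_k=O(k\log^2k)$, then $\phi(a_k)\ge c/(k\log k)$ for some $c>0$ and all large $k$, so (2.1) holds. This answers the question of Chang and Ying affirmatively. On the other hand, $a_k=k\log^{2+\varepsilon}(k+1)$ gives an inconsistent estimator for every $\varepsilon>0$.

REMARK 2. The lower bound in Remark 1 cannot simply be replaced by $\sum a_k^2=\infty$. Let $a_k=j^2$ when $k=2^j$, $j\ge1$, and let $a_k=1/k$ otherwise. Then $a_k=O(\log^2k)$ and $\sum a_k^2=\infty$, but (2.1) fails.

REMARK 3. The two regimes of $\phi$ have different origins. For small $a$, the obstacle is lack of information. For large $a$, it is lack of mobility. After a correct answer, the estimate rises until the new score term $a[1-G(a(t-b))]$ is of order one, which takes a distance of about $a^{-1}\log a$.

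The proof of part (i) has three steps. We first bound the likelihood ratio at $\hat\theta_n$, uniformly in $n$. We then use this bound to limit, path by path, the items that can be placed at a given distance from $\theta$. Finally, we show that the remaining items identify $\theta$.

Put $x_k=b_k-\theta$, so that $x_{n+1}=\hat\theta_n-\theta$ for $n\ge k_0$. Put $f_n(t)=\ell_n(t)-\ell_n(\theta)$, and define

$$d_k(x)=\int_0^x s\,a_k^2g(a_k(s-x_k))\,ds,\qquad D_n(x)=\sum_{k=1}^n d_k(x).$$

The function $d_k$ is the Kullback–Leibler divergence of the $k$th response distribution at $\theta+x$ from that at $\theta$. It is nonnegative, and it increases as $x$ moves away from 0 in either direction. Integration by parts and $S_n(\hat\theta_n)=0$ give

$$f_n(\hat\theta_n)=\int_0^{x_{n+1}}S_n(\theta+s)\,ds=D_n(x_{n+1}),\qquad n\ge k_0. \tag{2.2}$$

We shall use repeatedly that $g$ is even and decreasing in $|t|$, with $e^{-|t|}/4\le g(t)\le1/4$.

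The first lemma uses a classical device: Ville's inequality for likelihood ratios, combined with a union bound. See Ville (1939) and Robbins (1970), and see Lee, Yun and Jun (2024) for related bounds in generalized linear models.

LEMMA 1. (a) *For each $r>0$, there is a random variable $\xi_r\ge0$ with $P(\xi_r>y)\le3e^{-y/2}$ for $y\ge0$, such that for all $k>k_0$ and all integers $j$,*

$$2^jr\le|x_k|<2^{j+1}r\quad\text{implies}\quad D_{k-1}(x_k)\le\xi_r+4\log(2+|j|). \tag{2.3}$$

(b) *There is an a.s. finite random variable $B\ge1$ such that $|x_k|\le B$ for all $k$.*

PROOF. For each $t$, $e^{f_n(t)}$ is a nonnegative martingale with mean one. Hence $P(\sup_nf_n(t)>y)\le e^{-y}$. Let $\zeta$ be the supremum of $f_n(\theta\pm2^jr)-2\log(2+|j|)$ over $n$, $j$ and both signs. Then

$$P(\zeta>y)\le2e^{-y}\sum_{j\in\mathbb Z}(2+|j|)^{-2}\le3e^{-y}.$$

If $2^jr\le|x_k|<2^{j+1}r$, one of the points $\theta\pm2^jr$ equals $\theta+\lambda x_k$ with $1/2<\lambda\le1$. The function $f_{k-1}$ is concave and vanishes at $\theta$, so its value at this point is at least $f_{k-1}(\hat\theta_{k-1})/2$. By (2.2), part (a) holds with $\xi_r=2\max(\zeta,0)$.

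For (b), let $Z_n=\int e^{f_n(t)}\,dt$. This is finite for $n\ge k_0$, because the likelihood then decays exponentially in both directions. Since $f_n\ge0$ between $\theta$ and $\hat\theta_n$,

$$|\hat\theta_n-\theta|\le Z_n. \tag{2.4}$$

For positive integers $p$ and $q$, Fubini's theorem shows that $Z_n1\{k_0\le p,Z_p\le q\}$, $n\ge p$, is a nonnegative martingale. It is therefore bounded a.s. The events $\{k_0\le p,Z_p\le q\}$ cover almost every path. $\square$

The next lemma is deterministic, and it is the key step.

LEMMA 2. *Let $\delta>0$, $L\ge1$ and $0<\eta\le1$. Let $\mathcal K$ be a set of indices such that, for every $k\in\mathcal K$,*

$$\delta\le|x_k|<2\delta,\qquad a_k|x_k|>\eta,\qquad D_{k-1}(x_k)\le L.$$

*Then, for an absolute constant $C_0$,*

$$\sum_{k\in\mathcal K}\frac{\log(4a_k\delta/\eta)}{a_k}\le C_0\eta^{-3}L\delta, \tag{2.5}$$

*and each logarithm in the sum exceeds $\log2$.*

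PROOF. By symmetry it suffices to treat the indices with $x_k>0$. Put $u_k=a_k\delta/\eta$, so that $u_k>1/2$. Define

$$h_k=a_k^{-1}\log(4u_k),\qquad J_k=[x_k-h_k,\,x_k].$$

We claim that

$$d_k(x)\ge\eta^2/200\qquad\text{whenever }x\ge\max(\delta,\,x_k-h_k). \tag{2.6}$$

Let $y=\min(x,x_k)$. Then $y\ge\delta$ and $0\le x_k-y\le h_k$. Also, $\eta/(4a_k)<\delta/2$. So for $y-\eta/(4a_k)\le s\le y$ we have $s\ge\delta/2$ and $a_k|s-x_k|\le\log(4u_k)+1/4$. Integrating over this interval alone,

$$d_k(x)\ge\frac{\eta}{4a_k}\cdot\frac\delta2\cdot a_k^2\cdot\frac{e^{-1/4}}{16u_k}=\frac{e^{-1/4}\eta^2}{128},$$

which proves (2.6).

Suppose now that the intervals with indices $k_1<\cdots<k_p$ have a point $z$ in common. For each $i<p$, we have $x_{k_p}\ge z\ge x_{k_i}-h_{k_i}$ and $x_{k_p}\ge\delta$. By (2.6),

$$(p-1)\eta^2/200\le D_{k_p-1}(x_{k_p})\le L.$$

Thus no point belongs to more than $201L/\eta^2$ of the $J_k$. Moreover, $h_k=(\delta/\eta)u_k^{-1}\log(4u_k)\le2\delta/\eta$. All the $J_k$ therefore lie in $[\delta-2\delta/\eta,\,2\delta]$, an interval of length at most $3\delta/\eta$. Hence $\sum h_k\le603\eta^{-3}L\delta$. $\square$

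Call the $k$th item *on target* if $a_k|x_k|\le1$, and *off target* otherwise. For an on-target item, $g(a_k(s-x_k))\ge g(2)>1/10$ whenever $|s|\le1/a_k$. Consequently,

$$d_k(x)\ge\tfrac1{20}\min(a_k^2x^2,1)\qquad\text{for all }x,\text{ if item }k\text{ is on target}. \tag{2.7}$$

LEMMA 3. *For every design, the sum of $\phi(a_k)$ over the off-target items is finite a.s.*

PROOF. Let $\delta=2^j$, and let $\mathcal K_j$ consist of the off-target indices $k>k_0$ with $\delta\le|x_k|<2\delta$. For such $k$ we have $a_k\delta>1/2$. Hence $1+a_k\le a_k\delta(2+1/\delta)$ and $\log(4a_k\delta)>\log2$. It follows that

$$\phi(a_k)\le\frac{2\log(1+a_k)}{a_k}\le2[1+\log_2(2+1/\delta)]\frac{\log(4a_k\delta)}{a_k}\le2(3+|j|)\frac{\log(4a_k\delta)}{a_k}.$$

Apply Lemma 1(a) with $r=1$ and Lemma 2 with $\eta=1$ to obtain

$$\sum_{k\in\mathcal K_j}\phi(a_k)\le2C_0\,2^j(3+|j|)[\xi_1+4\log(2+|j|)].$$

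The set $\mathcal K_j$ is empty when $2^j>B$, and the bound is summable over the remaining $j$. $\square$

PROOF OF THEOREM 1(i). On the event (2.1), Lemma 3 shows that the sum of $\phi(a_k)$ over the on-target items is infinite a.s. Fix $0<\delta\le1$. Since $\phi(a)\le\min(a^2,1)$, (2.7) gives $d_k(\pm\delta)\ge\delta^2\phi(a_k)/20$ for these items. Thus both $D_n(\delta)$ and $D_n(-\delta)$ tend to infinity.

If $|x_{n+1}|\ge\delta$, then $D_n(x_{n+1})\ge\min\{D_n(\delta),D_n(-\delta)\}$. But Lemma 1 shows that $D_n(x_{n+1})$ is bounded over all such $n$, since only finitely many $j$ satisfy $\delta/2<2^j\le B$. Therefore $|\hat\theta_n-\theta|\ge\delta$ for only finitely many $n$. $\square$

**3. Asymptotic normality and efficiency.** Define

$$V_n=\sum_{k=1}^na_k^2,\qquad A_n=\max(3,a_1,\ldots,a_n).$$

The largest information obtainable from the first $n$ discriminations is $V_n/4$, and attaining it exactly requires knowing $\theta$. We show that the recursion attains it asymptotically under either of the following conditions.

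(A) Almost surely, $A_n^2\log\log A_n=o(V_n)$ and $\sum_ka_k^2A_k^{-3}\log A_k=\infty$.

(B) Almost surely, $\inf_ka_k>0$ and $a_k=o(\sqrt k)$.

Each condition contains the case $m\le a_k\le M$. In this section we assume that $Ea_k^2<\infty$ for each $k$, which is automatic if the design uses no auxiliary randomization.

THEOREM 2. *Suppose that* (A) *or* (B) *holds. Then $\hat\theta_n\to\theta$ a.s., and*

$$4I_n(\theta)/V_n\to_p1,\qquad4I_n(\hat\theta_n)/V_n\to_p1. \tag{3.1}$$

*If $V_n/v_n\to_p1$ for a nonrandom sequence $v_n$, then*

$$\tfrac12\sqrt{V_n}\,(\hat\theta_n-\theta)\to_{\mathcal L}N(0,1), \tag{3.2}$$

*and $\tfrac12\sqrt{V_n}$ may be replaced by $\sqrt{I_n(\hat\theta_n)}$ or $\sqrt{I_n(\theta)}$. Under* (A), *the limits in (3.1) hold a.s., and for either choice of sign,*

$$\limsup_{n\to\infty}\ \pm\sqrt{\frac{V_n}{8\log\log V_n}}\,(\hat\theta_n-\theta)=1\qquad\text{a.s.} \tag{3.3}$$

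The factor $1/2$ in (3.2) is missing from display (3.4) of Chang and Ying (2009), but it agrees with their normalization by the Fisher information.

For discriminations of a regular order of magnitude, Theorems 1 and 2 leave no gap between efficiency and inconsistency.

COROLLARY 1. *Let $\alpha_k>0$ be a nonrandom sequence that is either bounded, or nondecreasing with $\alpha_{2k}=O(\alpha_k)$. Suppose that the $a_k$ are chosen by any rule with $m\alpha_k\le a_k\le M\alpha_k$, where $0<m\le M<\infty$ are constants. If $\sum\phi(\alpha_k)=\infty$, then* (A) *holds, and so do all the conclusions of Theorem 2. Otherwise, $\hat\theta_n$ is inconsistent at every $\theta$.*

PROOF. We have $\phi(a_k)\asymp\phi(\alpha_k)$ with nonrandom constants, so the last assertion follows from Theorem 1(ii). If $\alpha_k$ is bounded, then $\phi(a_k)\asymp a_k^2$, and (A) reduces to $V_n\to\infty$. If $\alpha_k$ is unbounded, it grows at most polynomially, $A_n\asymp\alpha_n$, and $V_n\asymp n\alpha_n^2$. This gives the first part of (A). The second part follows from $a_k^2A_k^{-3}\log A_k\asymp\phi(\alpha_k)$. $\square$

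EXAMPLE 1. Let $a_k=k^p\log^q(k+1)$. The estimator is consistent exactly in the following cases:

$$-\tfrac12<p<1;\qquad p=1\text{ and }q\le2;\qquad p=-\tfrac12\text{ and }q\ge-\tfrac12.$$

In each of these cases, (3.1)–(3.3) hold. At the upper boundary $p=1$, $q=2$, the asymptotic standard error is $2\sqrt3\,n^{-3/2}(\log n)^{-2}$.

REMARK 4. For irregular sequences, (2.1) alone does not imply (3.2). Fix $\theta$, a nonrandomized initialization, $a_1,\ldots,a_{n-1}$, and one of the finitely many patterns $Y_1,\ldots,Y_n$ with $k_0<n$. The last term of $S_n(\hat\theta_n)=0$ is bounded in absolute value by $\sum_{k<n}a_k$. As $a_n\to\infty$, it follows that $a_n|\hat\theta_n-b_n|\to\infty$, while $\hat\theta_n\to b_n$. Hence $a_n|\hat\theta_n-\theta|\to\infty$, whether or not $b_n=\theta$. Now take $a_k=1$ for odd $k$, and choose the even terms recursively and large enough. The estimator is consistent, but $\sqrt{V_n}|\hat\theta_n-\theta|\to\infty$ along even $n$.

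PROOF OF THEOREM 2. For $0<\eta\le1$, let

$$F_n(\eta)=\sum_{k=1}^na_k^2\,1\{a_k|x_k|>\eta\}.$$

The main task is to show that

$$A_n|\hat\theta_n-\theta|\to0\qquad\text{and}\qquad F_n(\eta)/V_n\to0\quad\text{for every }\eta, \tag{3.4}$$

a.s. under (A) and in probability under (B). Below, $c$, $C$ and $C_\eta$ are finite positive quantities that may depend on the sample path but not on $n$, $k$ or $j$.

*Step 1: proof of (3.4) under* (A). Let $N_n=V_n-F_n(1)$, the sum of $a_k^2$ over the on-target items among the first $n$. Suppose that $n\ge k_0$ and $|x_{n+1}|\ge\eta/A_{n+1}$. Then (2.7) gives

$$D_n(x_{n+1})\ge\frac{\eta^2N_n}{20A_{n+1}^2}.$$

In (2.3) with $r=1$, the relevant $j$ satisfies $\eta/(2A_{n+1})<2^j\le B$. So $D_n(x_{n+1})\le C_\eta\log\log A_{n+1}$. Enlarging $C_\eta$, we conclude that

$$A_{n+1}|x_{n+1}|\ge\eta\quad\text{implies}\quad N_n\le C_\eta A_{n+1}^2\log\log A_{n+1}. \tag{3.5}$$

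Condition (A) implies $V_{n+1}/V_n\to1$. Hence the bound on $N_n$ in (3.5) is $o(V_n)$.

Next, we show that $N_n>V_n/2$ infinitely often. Put $\gamma_k=\phi(A_k)/A_k^2$. Since $\phi(a)/a^2$ is decreasing, $\gamma_k$ is nonincreasing and $\gamma_ka_k^2\le\phi(a_k)$. Also, $\gamma_k\ge A_k^{-3}\log A_k$, so $\sum\gamma_ka_k^2=\infty$. In particular, (2.1) holds and $\hat\theta_n$ is strongly consistent. Let $Q_n=2N_n-V_n$. Summation by parts gives

$$\gamma_nQ_n+\sum_{k<n}(\gamma_k-\gamma_{k+1})Q_k=\sum_{k\le n}\gamma_ka_k^2-2\sum_{k\le n}\gamma_ka_k^2\,1\{a_k|x_k|>1\}.$$

The right-hand side tends to infinity by Lemma 3. The left-hand side would be bounded above if $Q_k\le0$ for all large $k$. Hence $Q_n>0$ infinitely often.

For all large $n$, (3.5) with $\eta=1$ shows that $N_n>V_n/2$ forces item $n+1$ to be on target, and then $N_{n+1}>V_{n+1}/2$. By induction, $N_n>V_n/2$ for all large $n$. Applying (3.5) again, now with arbitrary $\eta$, we get $A_{n+1}|x_{n+1}|\to0$. Since $V_n\to\infty$, this proves (3.4).

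*Step 2: proof of (3.4) under* (B). Let $m=\inf_ka_k$, and note that $A_n=o(\sqrt n)$. For $k\le n$,

$$\phi(a_k)\ge\frac{\log(1+m^2)}{1+A_n}.$$

Thus (2.1) holds. By Lemma 3, only $O(A_n)=o(n)$ of the first $n$ items are off target. By (2.7), each on-target item satisfies $d_k(x)\ge x^2\min(m^2,B^{-2})/20$ for $|x|\le B$. So there is a finite random $k_1>k_0$ such that

$$a_k^2\le k\quad\text{and}\quad D_{k-1}(x_k)\ge ckx_k^2\qquad\text{for all }k\ge k_1.$$

Apply Lemma 1(a) with $r=n^{-1/2}$. Write $L_{n,j}=\xi_r+4\log(2+|j|)$, and note that $\xi_r=O_p(1)$ as $n\to\infty$. With $\delta=2^jn^{-1/2}$, we find that

$$k\ge k_1\text{ and }\delta\le|x_k|<2\delta\quad\text{imply}\quad a_k^2\le k\le\frac{L_{n,j}}{c\delta^2}. \tag{3.6}$$

For $k=n+1$, this gives $c4^j\le L_{n,j}$. Hence $\sqrt n\,|\hat\theta_n-\theta|=O_p(1)$, which proves the first part of (3.4).

Let $\mathcal K_{n,j}$ be the set of $k\in[k_1,n]$ with $\delta\le|x_k|<2\delta$ and $a_k|x_k|>\eta$. By (3.6) and Lemma 2,

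$$\sum_{k\in\mathcal K_{n,j}}a_k^2\le\Big(\frac{L_{n,j}}{c\delta^2}\Big)^{3/2}\sum_{k\in\mathcal K_{n,j}}\frac1{a_k}\le C_\eta L_{n,j}^{5/2}\,4^{-j}n.$$

The set $\mathcal K_{n,j}$ is empty unless $2^{j+1}>\eta\sqrt n/A_n$. The least such $j$, say $j_n$, tends to infinity a.s. Therefore

$$\frac{F_n(\eta)}n\le\frac{V_{k_1}}n+C_\eta(1+\xi_r)^{5/2}\sum_{j\ge j_n}4^{-j}[4\log(2+|j|)]^{5/2}\to_p0.$$

Since $V_n\ge m^2n$, the second part of (3.4) follows.

*Step 3: the limit laws.* Uniformly for $t$ between $\theta$ and $\hat\theta_n$,

$$0\le\frac14-\frac{I_n(t)}{V_n}\le\frac{F_n(\eta)}{4V_n}+\frac14-g(\eta+A_n|\hat\theta_n-\theta|).$$

Let $n\to\infty$ and then $\eta\to0$. By (3.4), we obtain (3.1). By the mean value theorem, we also obtain

$$\hat\theta_n-\theta=(4+o(1))\,S_n(\theta)/V_n. \tag{3.7}$$

Both statements hold a.s. under (A) and in probability under (B).

The process $S_n(\theta)$ is a square integrable martingale with predictable variation $I_n(\theta)$, and its $k$th increment is bounded by $a_k$ in absolute value. If $V_n/v_n\to_p1$, then $I_n(\theta)/v_n\to_p1/4$ and $A_n^2/v_n\to_p0$. The latter implies the conditional Lindeberg condition. The martingale central limit theorem [Hall and Heyde (1980), Corollary 3.1] gives $S_n(\theta)/\sqrt{v_n}\to_{\mathcal L}N(0,1/4)$. Together with (3.7), this proves (3.2).

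For (3.3), we use the following theorem of Stout (1970). Let $X_n$ be a square integrable martingale with predictable variation $s_n^2\to\infty$ a.s. Suppose that $|X_n-X_{n-1}|\le K_ns_n(\log\log s_n^2)^{-1/2}$, where $K_n$ is predictable and $K_n\to0$ a.s. Then $\limsup X_n/(2s_n^2\log\log s_n^2)^{1/2}=1$ a.s.

Under (A), $A_n^2\log\log V_n=o(V_n)$, as is seen by considering separately the cases $V_n\ge A_n^4$ and $V_n<A_n^4$. Since $I_n(\theta)\sim V_n/4$ a.s., Stout's theorem applies to $\pm S_n(\theta)$. Now (3.3) follows from (3.7). $\square$

**4. A data-driven choice of discrimination.** Chang and Ying (2009), Remark 3, noted that perfectly discriminating items would permit exponential convergence, and they expected that this would require a method other than maximum likelihood. In fact, the maximum likelihood recursion itself achieves an exponential rate with finite discriminations. It suffices to match the discrimination to the current width of the likelihood. Keep steps 1–3, and for $n\ge k_0$ set

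$$a_{n+1}=\Big[\int_{-\infty}^\infty\exp\{\ell_n(t)-\ell_n(\hat\theta_n)\}\,dt\Big]^{-1}. \tag{4.1}$$

THEOREM 3. *Under (4.1), for every $\theta$, $\hat\theta_n-\theta=O(e^{-n/4000})$ a.s.*

REMARK 5. The constant has not been optimized, but the exponential order is the best possible. In a nonrandomized design, an estimator based on $n$ binary responses takes at most $2^n$ values. By the Borel–Cantelli lemma, for Lebesgue-almost every $\theta$, its error exceeds $n^{-2}2^{-n}$ for all large $n$.

REMARK 6. The proof also shows that $a_n$ grows at least geometrically, so that $\sum\phi(a_k)<\infty$ a.s. Thus the nonrandom bound in Theorem 1(ii) cannot be weakened to almost sure convergence of the series.

The idea of following the posterior mass on each side of the true value comes from the analysis of noisy bisection [Burnashev and Zigangirov (1974) and Waeber, Frazier and Henderson (2013)]. Scaling an experiment to the posterior width is also used in adaptive frequency estimation [Ferrie, Granade and Cory (2013)].

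PROOF OF THEOREM 3. Write $Z_n=Z_n^++Z_n^-$, where $Z_n^+$ and $Z_n^-$ are the integrals of $e^{f_n(t)}$ over $t>\theta$ and $t<\theta$, respectively. Let $W_n=\sqrt{Z_n^+}+\sqrt{Z_n^-}$. We show that, on $\{k_0\le n\}$,

$$E(W_{n+1}\mid\mathcal F_n)\le\beta W_n,\qquad\beta=1-\frac1{1024e^2}. \tag{4.2}$$

Condition on $\mathcal F_n$. Let $T$ be an auxiliary random variable with density $e^{f_n(t)}/Z_n$. By (4.1), $X=a_{n+1}(T-\hat\theta_n)$ has a log-concave density $q$ with maximum $q(0)=1$. If $q(x)=e^{-s}$ with $s>0$, then log-concavity gives

$$1\ge\int_0^{|x|}e^{-sy/|x|}\,dy=|x|\,\frac{1-e^{-s}}s\ge\frac{|x|}{1+s}.$$

Hence $q(x)\le e^{1-|x|}\le4e\,g(x)$. It follows that $U=G(X)$ has a density bounded by $4e$.

Let $p=G(a_{n+1}(\theta-\hat\theta_n))$, which is the conditional probability that $Y_{n+1}=1$. Let $p^+=E(U\mid U>p)$ and $p^-=E(U\mid U<p)$. Since $\{U>p\}=\{T>\theta\}$, the ratio $Z_{n+1}^\pm/Z_n^\pm$ equals $p^\pm/p$ if $Y_{n+1}=1$, and it equals $(1-p^\pm)/(1-p)$ otherwise. Thus

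$$E\Big(\sqrt{Z_{n+1}^\pm}\,\Big|\,\mathcal F_n\Big)=\rho^\pm\sqrt{Z_n^\pm},\qquad\rho^\pm=\sqrt{pp^\pm}+\sqrt{(1-p)(1-p^\pm)}.$$

By the Cauchy–Schwarz inequality, $(p-p^\pm)^2\le1-(\rho^\pm)^2$. So $\rho^\pm\le1-(p-p^\pm)^2/2$.

Suppose that $Z_n^+\ge Z_n^-$; the other case is symmetric. Then $\{U>p\}$ has probability at least $1/2$, and the conditional density of $U$ on this event is at most $8e$. This forces $p^+-p\ge1/(16e)$, and therefore $\rho^+\le1-1/(512e^2)$. Since $\rho^-\le1$ and $\sqrt{Z_n^+}\ge W_n/2$, (4.2) follows.

Localizing as in the proof of Lemma 1(b), we see that $\beta^{-n}W_n$ is a nonnegative supermartingale, and so it is bounded a.s. By (2.4),

$$|\hat\theta_n-\theta|\le Z_n\le W_n^2=O(\beta^{2n}),$$

and $\beta^2<e^{-1/4000}$. Finally, $a_{n+1}=e^{f_n(\hat\theta_n)}/Z_n\ge W_n^{-2}$, as asserted in Remark 6. $\square$

**5. Discussion.** When the discriminations are fixed in advance, the single series (2.1) decides whether the maximum likelihood recursion is consistent. The upper boundary is at $k\log^2k$, well above $\sqrt k$. One might expect $\sqrt k$ on the grounds that the estimation error is of order $k^{-1/2}$. But growing discriminations also reduce the error, and by Corollary 1 this gain is fully realized, for regular sequences, whenever the estimator is consistent.

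As in Chang and Ying (2009), the item pool is idealized, and actual pools have bounded discriminations. The results nevertheless bear on strategies that use items in ascending order of discrimination, such as the $a$-stratified method of Chang and Ying (1999). They show how quickly a preset schedule may ascend. They also show that a faster ascent is possible when it is governed by the width of the likelihood.

Two questions are not settled here. First, for irregular sequences $a_k$, conditions (A) and (B) are sufficient for asymptotic normality, but we do not have a necessary and sufficient condition. Second, our proofs use concavity of the log-likelihood and the identity (2.2). They therefore do not cover the three-parameter logistic model with a positive guessing parameter.

## APPENDIX

PROOF OF THEOREM 1(ii). The mechanism is that of Example 1 in Chang and Ying (2009): a run of answers pushes the estimate to one side of $\theta$, and the later items cannot bring it back. We make this precise by means of a moving barrier.

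For $n\ge k_0$, we have $S_{n+1}(\hat\theta_n)=a_{n+1}(Y_{n+1}-1/2)\ne0$. So consecutive estimates differ, and they cannot all equal $\theta$. Replacing $(\theta,b_k,Y_k)$ by $(-\theta,-b_k,1-Y_k)$ if necessary, we may assume that some $\hat\theta_n$ is less than $\theta$ with positive probability. There are then nonrandom $n_1$, $\Delta>0$ and $\kappa>0$ such that

$$E_1=\{k_0\le n_1,\ S_{n_1}(\theta-\Delta)\le-\kappa\}$$

has positive probability. Choose $n_2>n_1$ so large that

$$\tau=\sum_{k>n_2}\varepsilon_k<\min\Big\{\frac\Delta4,\ \frac{\kappa}{4(1+\Delta)},\ \frac{\kappa^2}8\Big\}. \tag{A.1}$$

The event $E_2=E_1\cap\{Y_k=0,\ n_1<k\le n_2\}$ also has positive probability. An incorrect answer adds a negative term to the score, so

$$S_{n_2}(\theta-\Delta)\le-\kappa\qquad\text{on }E_2. \tag{A.2}$$

We shall use the elementary inequalities

$$a^2\le8\phi(a)\quad\text{for }a\le2,\qquad\frac1a\le\frac{2\log a}a\le2\phi(a)\quad\text{for }a>2. \tag{A.3}$$

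For $n\ge n_2$, define the martingale

$$R_n=\sum_{n_2<k\le n}1\{a_k\le2\}\,a_k[Y_k-G(a_k(\theta-b_k))].$$

By (A.3), $E(R_n^2\mid\mathcal F_{n_2})\le2\tau$. Doob's inequality and (A.1) give

$$P\Big(\sup_n|R_n|>\kappa/2\ \Big|\ \mathcal F_{n_2}\Big)\le8\tau/\kappa^2<1.$$

Hence $E_3=E_2\cap\{\sup_n|R_n|\le\kappa/2\}$ has positive probability.

For $n\ge n_2$, define the barrier

$$t_n=\theta-\Delta+\sum_{n_2<k\le n}1\{a_k>2\}\,\frac{2\log a_k}{a_k}.$$

It is nondecreasing, and $t_n\le\theta-\Delta+2\tau\le\theta-\Delta/2$. We prove by induction that, on $E_3$,

$$\hat\theta_n\le t_n\qquad\text{for all }n\ge n_2. \tag{A.4}$$

The case $n=n_2$ follows from (A.2). Suppose that (A.4) holds up to $n-1$, so that $b_k\le t_{k-1}$ for $n_2<k\le n$. We bound the terms of $S_n(t_n)$ in three groups.

The first $n_2$ terms sum to at most $-\kappa$, by (A.2) and the monotonicity of the score.

If $n_2<k\le n$ and $a_k>2$, then $a_k(t_n-b_k)\ge a_k(t_k-t_{k-1})=2\log a_k$. Whatever the value of $Y_k$,

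$$a_k[Y_k-G(a_k(t_n-b_k))]\le a_k[1-G(2\log a_k)]\le1/a_k\le2\varepsilon_k.$$

If $n_2<k\le n$ and $a_k\le2$, then $0<\theta-t_n\le\Delta$ and $g\le1/4$ give

$$a_k[Y_k-G(a_k(t_n-b_k))]\le a_k[Y_k-G(a_k(\theta-b_k))]+2\Delta\varepsilon_k.$$

Adding these bounds and using (A.1), we get

$$S_n(t_n)\le-\kappa+R_n+2(1+\Delta)\tau<0.$$

Thus $\hat\theta_n<t_n$, which completes the induction. On $E_3$, therefore, $\hat\theta_n\le\theta-\Delta/2$ for all $n\ge n_2$. $\square$
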